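# Classification of the Supersymmetric Thermal D-Brane Boundary States of the Green-Schwarz Superstring

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the thermal boundary states of the type IIB GS superstring in the TFD formalism that preserve more than four $\epsilon$-supercharges. No linear or coherent state ansatz is made. For $N$ copies of the string, invariance under two Möbius generators and $r\geq5$ supercharges forces a state to be a superposition of coherent states. These are labelled by $Sp(N)$ for $r=5$, by $U(N)$ for $r=6$ and by $O(N)$ for $r=7,8$. The bound is sharp for the string and its reservoir, since with four supercharges we construct a solution that is not a superposition of linear ones. The classification includes normalizable thermal $D$-branes that preserve eight $\epsilon$-supercharges of the total system at every temperature. It also shows that the $D$-brane can be deformed into the thermal vacuum keeping fourteen supercharges, but not fifteen. Finally, we compute the entropy of the string in the coherent states and find that it is finite.

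## 1 Introduction

The behaviour of $D$-branes in a heat bath is relevant to black hole thermodynamics and to string cosmology. In perturbation theory it leads to a definite question: which states of the thermal closed string describe a boundary, and how much supersymmetry can they keep? Thermo Field Dynamics (TFD) [1] suits this question because it represents a thermal ensemble by a vector in a doubled Hilbert space.

Thermal boundary states were first built for the bosonic string [2]. Vancea [3] extended them to the Green-Schwarz (GS) superstring by applying a Bogoliubov transformation to the BPS state of Green and Gutperle [4] and its tilde copy. He concluded that the $\eta$-supersymmetry survives while the $\epsilon$-supersymmetry is broken, and asked whether thermal boundary states preserving the latter exist. The method was later applied to $pp$-waves and magnetized branes [5]. In a separate development, Satoh [6] studied boundary states of two GS strings as world-sheet interfaces. He found an $O(2)$ family of gluings that solves the conditions on the $\epsilon$-supercharges, of which two classes survive his conditions on the $\eta$-supercharges. All these works assume linear relations among the oscillators, so they cannot tell what other solutions there are. This is a real restriction, since conformal boundary states of free fields need not be linear [7].

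In this paper we remove the assumption and find all solutions with at least five $\epsilon$-supercharges. The linear gluing conditions are derived from supersymmetry, and we show that four supercharges are not enough to derive them. The result holds both for the Bogoliubov thermalization of [3] and for a thermalization based on the TFD thermal state condition. In the second case the preserved charges are zero temperature charges of the total system, which answers the question of [3] for these charges.

Several ingredients come from earlier work. The use of supercharges of the total system is familiar in TFD [8]. Boundary states are treated as intertwiners following Ishibashi [9]. The labelling of boundaries by a group, when its invariant subalgebra is preserved, appears in [7,10]. The Clifford commutants that we meet, and a threshold at four supersymmetries, also occur for three-dimensional sigma models [11]. The relation between damped boundary states and temperature is due to Calabrese and Cardy [12]. The new point is that five GS supercharges already enforce the whole invariant algebra, which makes a complete classification possible.

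Section 2 fixes our conventions for the BPS $D$-branes. In Section 3 we formulate the thermal boundary conditions and solve them. Section 4 treats the supersymmetry of the solutions, the sharpness of the bound and the entropy, and Section 5 contains the conclusions. Two calculations are left to the appendices.

## 2 Review of the BPS $D$-Branes in the Light-Cone Gauge

We begin by writing the $D$-branes of [4] in a form adapted to our problem. A chiral sector of the type IIB string has the modes

$$[\alpha^I_m,\alpha^J_n]=m\,\delta^{IJ}\delta_{m+n,0},\qquad \{S^a_m,S^b_n\}=\delta^{ab}\delta_{m+n,0},\tag{1}$$

where $\alpha_0$ is the suitably normalized momentum. Let $\gamma_i$ be the real $8\times8$ matrix $(\gamma_i)_{Ia}=\gamma^I_{a\dot a}$ with $\dot a=i$. We rename $\gamma_1S_n$ as $S_n$ and put $e_i=\gamma_i\gamma_1^T$. Then $e_1=1$ and

$$e_i^T=-e_i,\qquad e_ie_j+e_je_i=-2\delta_{ij},\qquad i,j=2,\dots,8.\tag{2}$$

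The modes of the stress tensor and of the supercurrents are

$$L_n=\frac12\sum_m:\!\alpha_{n-m}^T\alpha_m\!:+\frac12\sum_m\Big(m-\frac n2\Big):\!S_{n-m}^TS_m\!:,\qquad Q^i_n=\sum_m\alpha_m^Te_iS_{n-m},\tag{3}$$

and they satisfy

$$[L_m,Q^i_n]=\Big(\frac m2-n\Big)Q^i_{m+n},\qquad [L_m,S_n]=-\Big(\frac m2+n\Big)S_{m+n}.\tag{4}$$

Up to powers of $p^+$, the $\eta$-supercharges are $S_0^a$ and the $\epsilon$-supercharges are $Q_0^i$.

A BPS $D$-brane is specified by a rotation $M\in Spin(8)$, which includes any constant condensate. We absorb $M$ into the right-moving modes, denoted by a bar, so that $\alpha_0=p$ and $\bar\alpha_0=Mp$. The boundary state then obeys

$$(\alpha_n-\bar\alpha_{-n})|B\rangle=0,\qquad (S_n+i\bar S_{-n})|B\rangle=0.\tag{5}$$

It is annihilated by the sixteen charges $Q^+_\eta=S_0+i\bar S_0$ and $Q^+_\epsilon=Q_0+i\bar Q_0$.

## 3 Supersymmetric Thermal Boundary States

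In this section we double the string and state the thermal boundary conditions in terms of symmetries alone. We then solve them in two stages.

### 3.1 The Doubled String

The reservoir is a tilde copy of the string with the same $p^+$. Tilde conjugation is antilinear, so $\widetilde{|B\rangle}$ is annihilated by the charges $\tilde Q^-$ obtained by replacing $i$ with $-i$. We arrange the four chiral sectors as

$$\alpha^{(1)}=\alpha,\quad \alpha^{(2)}=\tilde{\bar\alpha},\qquad \alpha'^{(1)}=\bar\alpha,\quad \alpha'^{(2)}=\tilde\alpha,\tag{6}$$

and likewise for the fermions. It costs nothing to allow $N$ unprimed and $N$ primed sectors, the TFD case being $N=2$.

From now on $\alpha_n$ and $S_n$ are columns with $8N$ components, labelled by $\mu,\nu$. The $e_i$ act in the same way on each sector, and $L_n$, $Q_n^i$ are summed over the sectors. We write $k=\alpha_0$ and $k'=\alpha_0'$, and denote the level operators by $\Lambda$ and $\Lambda'$. For $N=2$,

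$$Q_0+iQ_0'=Q_\epsilon^++i\tilde Q_\epsilon^-\equiv\hat Q_\epsilon,\qquad \sum_{A=1}^2\big(S_0^{(A)}+iS_0'^{(A)}\big)=Q_\eta^++i\tilde Q_\eta^-\equiv\hat Q_\eta .\tag{7}$$

A state will be an arbitrary formal sum of Fock basis vectors. Its coefficients may be numbers, at fixed real momenta, or functions or distributions of $k$ and $k'$. No normalizability is assumed.

The oscillator part of $|B\rangle\widetilde{|B\rangle}$ is denoted by $|1\rangle$. For any $N$ it is defined by

$$\alpha_n|1\rangle=\alpha'_{-n}|1\rangle\quad(n\neq0),\qquad S_n|1\rangle=-iS'_{-n}|1\rangle\quad(\text{all }n).\tag{8}$$

### 3.2 Thermal Boundary Conditions

We take the frequencies to be $\omega_n=n$, as in [3]. The thermal state condition of TFD says that $L_n^{(1)}-e^{-\beta n/2}L'^{(2)}_{-n}$ and $L_n^{(2)}-e^{-\beta n/2}L'^{(1)}_{-n}$ annihilate the thermal vacuum. We impose only their sum, which allows both reflection at the brane and exchange with the reservoir, and only for $n=\pm1$. Together with $r$ of the $\epsilon$-supersymmetries, this gives

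$$\big(L_{\pm1}-e^{\mp\beta/2}L'_{\mp1}\big)|\Psi\rangle=0,\qquad \big(Q^i_0+iQ'^i_0\big)|\Psi\rangle=0,\quad i=1,\dots,r.\tag{9}$$

All operators in (9) are zero temperature operators. When the factors $e^{\mp\beta/2}$ are omitted, the equations hold for the undamped state $|B\rangle\widetilde{|B\rangle}$.

The thermalization of [3] consists in writing these undamped equations with the operators $O(\beta)=e^{-iG}Oe^{iG}$, where $G$ is the Bogoliubov generator. The $O(\beta)$ obey (1), and the thermal Fock space is their Fock space. That problem is therefore algebraically identical to (9) at $\beta=0$, and the classification below covers it as well.

At each level $|1\rangle$ is maximally entangled between the unprimed and primed modes. Hence every state can be written uniquely as

$$|\Psi\rangle=e^{-\beta(\Lambda+\Lambda')/4}\,\Psi|1\rangle,\tag{10}$$

where $\Psi$ is a matrix with entries $\langle w|\Psi|v\rangle$ between unprimed Fock vectors of finite level. We agree that $\alpha_0$ means $k$ on the left of $\Psi$ and $k'$ on its right.

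The exponential in (10) removes the factors $e^{\mp\beta/2}$ from (9). For even $\Psi$, equation (8) turns $L'_{-n}$ into right multiplication by $L_n$, and $Q_0'$ into right multiplication by $iQ_0$. Thus (9) becomes

$$[L_{\pm1},\Psi]=0,\qquad [Q_0^i,\Psi]=0,\quad i=1,\dots,r.\tag{11}$$

The even and odd parts of $\Psi$ decouple, and for an odd part $\Psi(-1)^F$ obeys (11). We shall solve (11) without assuming a parity and find only even solutions, so nothing is lost.

We call an operator *conserved* if it commutes with $\Psi$. All operators used below, and their adjoints, map vectors of finite level to vectors of finite level. Products of conserved operators are therefore well defined and conserved.

### 3.3 Consequences of Five Supercharges

Let $r\geq5$, and let $C_r$ be the real matrix algebra generated by $e_1,\dots,e_r$. It is closed under transposition. For a matrix polynomial $P(m)$, a symmetric matrix $h$ and an antisymmetric matrix $E$, define

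$$\begin{aligned}Q_n[P]&=\sum_m\alpha_m^TP(m)S_{n-m},& B_n[h]&=\frac12\sum_m:\!\alpha^T_{n-m}h\,\alpha_m\!:,\\ J_n[E]&=\frac12\sum_m:\!S^T_{n-m}ES_m\!:,& F_n[h]&=\frac12\sum_m\Big(m-\frac n2\Big):\!S^T_{n-m}hS_m\!:.\end{aligned}\tag{12}$$

Let the subscripts $s$ and $a$ denote symmetric and antisymmetric parts. For constant matrices $x,y$, Appendix A gives

$$\{Q_n[x],Q_l[y]\}=2B_{n+l}[(xy^T)_s]+2F_{n+l}[(y^Tx)_s]+(l-n)J_{n+l}[(y^Tx)_a]+\text{const},\tag{13}$$

$$[J_0[E],Q_n[P]]=-Q_n[PE],\qquad [B_0[h],Q_n[P]]=-Q_n[m\,hP].\tag{14}$$

Constants are conserved, so their values do not matter.

The coefficient $\pm\frac12-n$ in (4) never vanishes. Repeated commutators with $L_{\pm1}$ therefore show that $Q_n[e_i]$ is conserved for all $n$ and all $i\leq r$. For $2\leq i\leq r$, equation (13) gives $\{Q_{-1}[e_i],Q_1[1]\}=2J_0[e_i]+\text{const}$, so $J_0[e_i]$ is conserved. By (14), $Q_n[x]$ is then conserved for every $x\in C_r$.

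The fifth supercharge enters through the matrix $h=e_2e_3e_4e_5$. It is symmetric, squares to one and anticommutes with $e_2$. For $x=he_2$ and $y=e_2$ we have $xy^T=h$ but $y^Tx=-h$. Hence

$$\{Q_0[h],Q_0[1]\}+\{Q_0[he_2],Q_0[e_2]\}=4B_0[h]+\text{const}.\tag{15}$$

A purely bosonic operator is thus conserved. Applying the second relation in (14) $d$ times, and using that $h$ is invertible in $C_r$, we find that $Q_n[m^dx]$ is conserved for all $d\geq0$ and all $x\in C_r$.

Now fix $v,w,n,x$ and put $c_m=\langle w|[\alpha_m^TxS_{n-m},\Psi]|v\rangle$. For large $|m|$ the bilinear contains an annihilator that kills $|v\rangle$ and a creator that kills $\langle w|$. Only finitely many $c_m$ can therefore be nonzero. Since $\sum_m m^dc_m=0$ for every $d$, they all vanish by the Vandermonde determinant. This shows that each bilinear is conserved on its own:

$$[\alpha_m^TxS_l,\Psi]=0\qquad\text{for all } m,l\in\mathbb Z,\ x\in C_r .\tag{16}$$

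### 3.4 The General Solution

We now extract a gluing matrix from (16) by probing $\Psi$ with a mode that is not excited. Let $\mathcal V$ be the space of solutions of (16), and let $n>0$.

If $S_n|w\rangle=0$, we place the equation for $\alpha_m^TxS_{-n}$ between $\langle w|S_n^\mu$ and $|v\rangle$. The result is

$$\langle w|(x^T\alpha_m)^\mu\,\Psi|v\rangle=\sum_\nu\langle w|S^\mu_n\Psi S^\nu_{-n}\,(x^T\alpha_m)^\nu|v\rangle .\tag{17}$$

If $\alpha_n|w\rangle=0$, we place the equation for $\alpha_{-n}^TS_l$ between $\langle w|\alpha_n^\mu$ and $|v\rangle$. This gives

$$\langle w|S_l^\mu\,\Psi|v\rangle=\frac1n\sum_\nu\langle w|\alpha^\mu_n\Psi\alpha^\nu_{-n}\,S_l^\nu|v\rangle .\tag{18}$$

Choose $n'>0$ with $S_{n'}|v\rangle=0$. Setting $l=n'$ in (18) and replacing $|v\rangle$ by $S^\nu_{-n'}|v\rangle$, we obtain

$$\langle w|S^\mu_{n'}\Psi S^\nu_{-n'}|v\rangle=\frac1n\langle w|\alpha^\mu_n\Psi\alpha^\nu_{-n}|v\rangle\equiv\langle w|\hat g_{\mu\nu}\Psi|v\rangle .\tag{19}$$

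The first expression does not depend on $n$ and the second does not depend on $n'$. Their common value therefore defines a new matrix $\hat g_{\mu\nu}\Psi$.

This matrix again lies in $\mathcal V$, because for large $n$ the modes $\alpha_{\pm n}$ commute with any given bilinear. The resulting maps $\hat g_{\mu\nu}$ of $\mathcal V$ commute with one another, as is seen by using the bosonic formula for one factor and the fermionic formula for the other. Equations (17) with $x=1$ and (18) now read

$$\alpha_m^\mu\Psi=\sum_\nu(\hat g_{\mu\nu}\Psi)\,\alpha^\nu_m,\qquad S_l^\mu\Psi=\sum_\nu(\hat g_{\mu\nu}\Psi)\,S^\nu_l .\tag{20}$$

These are linear gluing conditions with an operator-valued matrix.

Comparing (17) with (20) gives $\sum_\nu([x^T,\hat g]_{\mu\nu}\Psi)\,\alpha_m^\nu=0$. Applied to $\alpha^\rho_{-m}|v\rangle$ with $m$ large, this yields $[x^T,\hat g]\Psi=0$. Next, take (20) with $m=-n$ between $\langle w|\alpha_n^\rho$ and $|v\rangle$, with $n$ large. It gives $\delta_{\rho\mu}\Psi=\sum_\nu\hat g_{\rho\nu}\hat g_{\mu\nu}\Psi$. Hence on $\mathcal V$

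$$\hat g\hat g^T=1,\qquad [\hat g,e_i]=0,\quad i\leq r.\tag{21}$$

The real matrices obeying (21) form a compact group $K_r(N)$, which can be read from the table of real Clifford algebras [13]:

| $r$ | $C_r$ | commutant on $\mathbb R^8$ | $K_r(N)$ |
|---|---|---|---|
| 5 | $M_2(\mathbb H)$ | $\mathbb H$ | $Sp(N)$ |
| 6 | $M_4(\mathbb C)$ | $\mathbb C$ | $U(N)$ |
| 7, 8 | $M_8(\mathbb R)$ | $\mathbb R$ | $O(N)$ |

The commutative complex algebra defined by (21) is the coordinate algebra of a group scheme. By Cartier's theorem, such an algebra has no nilpotents in characteristic zero [14]. The complex solutions of (21) form $Sp(2N,\mathbb C)$, $GL(N,\mathbb C)$ or $O(N,\mathbb C)$, in which $K_r(N)$ is Zariski dense. The algebra is therefore that of the polynomial functions on $K_r(N)$, and $f(\hat g)\Psi$ is defined for every such function $f$.

It remains to solve (20). We regard $(1+ie_2)S_0$ as annihilators and $(1-ie_2)S_0$ as creators. This splitting commutes with $\hat g$ and with $K_r(N)$. Let $|\Omega\rangle$ be the corresponding Fock vacuum.

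For $g\in K_r(N)$, let $\Gamma(g)$ be the even unitary operator that fixes $|\Omega\rangle$ and satisfies

$$\Gamma(g)^{-1}\alpha_m\Gamma(g)=g\alpha_m\quad(m\neq0),\qquad \Gamma(g)^{-1}S_l\Gamma(g)=gS_l .$$

Its matrix elements are polynomials in $g$, and it produces the coherent state

$$|g;\beta\rangle=e^{-\beta(\Lambda+\Lambda')/4}\Gamma(g)|1\rangle=\exp\Big[\sum_{n>0}e^{-\beta n/2}\Big(\frac1n\alpha_{-n}^Tg\,\alpha'_{-n}-iS_{-n}^Tg\,S'_{-n}\Big)\Big]|g\rangle_0 .\tag{22}$$

Here $|g\rangle_0$ is a ground state annihilated by $S_0+igS_0'$.

Given $\Psi\in\mathcal V$, define the linear functional $\omega(f)=\langle\Omega|f(\hat g)\Psi|\Omega\rangle$. To compute $\langle w|\Psi|v\rangle$, we move the annihilators in $\langle w|$ to the right of $\Psi$ by (20). We then move the remaining creators to the left by the inverse relations, where they kill $\langle\Omega|$. The same steps compute $\langle w|\Gamma(g)|v\rangle$, with $g$ in place of $\hat g$. Thus

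$$\langle w|\Psi|v\rangle=\omega\big(\langle w|\Gamma(g)|v\rangle\big).$$

In particular $\Psi$ is even. The one relation not yet used is (20) at $m=0$, which says that $\omega$ vanishes on the ideal generated by the components of $k-gk'$.

Conversely, $L_n$ and $Q^i_n$ with $i\leq r$ are invariant under $K_r(N)$. Their commutators with $\Gamma(g)$ therefore have matrix elements in this ideal, and any such $\omega$ gives a solution. Equation (19) recovers $\omega$ from that solution. We have proved the following.

**Classification.** *For $5\leq r\leq8$ and any $N$ and $\beta$, the solutions of (9) are exactly the states*

$$|\Psi\rangle=\omega\big(|g;\beta\rangle\big),\qquad \omega\big((k-gk')f\big)=0\ \text{ for all } f,\tag{23}$$

*where $\omega$ is a linear functional on the polynomial functions on $K_r(N)$, applied to each Fock coefficient of (22). The functional is determined uniquely by the state.*

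One may think of (23) as an integral of $|g;\beta\rangle$ over the group. For $O(2)$, for example, $\omega$ is a formal Fourier series on each of the two circles. We call a solution *elementary* if it is a single state $|g;\beta\rangle$ with $k=gk'$. At zero transverse momentum every $g$ is allowed.

## 4 Properties of the Thermal Boundary States

We now draw the consequences of (23) for the string and its reservoir, that is, for $N=2$. We write $\sigma\in O(2)$ for the exchange of the two sectors.

### 4.1 Preserved Supersymmetry

Since $K_7=K_8$, seven $\epsilon$-supercharges imply all eight. Every solution (23) also satisfies $(L_n-e^{-\beta n/2}L'_{-n})|\Psi\rangle=0$ for all $n$, although only $n=\pm1$ was imposed.

The elementary states with eight $\epsilon$-supercharges are labelled by $O(2)$. At $\beta=0$ their gluing matrices are those of [6]. Two of them are familiar:

- The point $g=1$ is the damped product of the $D$-brane and its tilde copy.
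- The point $g=\sigma$ is the thermal vacuum, up to a phase convention for the reservoir fermions, with the fermionic zero modes of string and reservoir maximally entangled.

Tilde conjugation maps the gluing conditions for $g$ to those for $\sigma g^T\sigma$. Hence the whole circle of rotations through $g=1$ has tilde-invariant conditions. Its points are thermal $D$-branes annihilated by all eight $\hat Q_\epsilon$ at every temperature.

**The $\eta$-supersymmetry.** Suppose that $\hat Q_\eta$ is preserved too. Then $S_0^{(1)}+S_0^{(2)}$ is conserved, and by (4) so is $S_n^{(1)}+S_n^{(2)}$ for all $n$. Equation (19) then gives $u^T\hat g\Psi=u^T\Psi$, where $u^T=(1,1)\otimes 1_8$. This condition is also sufficient, by (20).

Thus $K_r(2)$ is replaced in (23) by the stabilizer of $u$, which is $K_r(1)$ acting on the difference of the two sectors. Cartier's theorem applies to this subgroup as before. For $r\geq7$ the stabilizer is $\{1,\sigma\}$. *The only solutions with fifteen or sixteen of the charges $\hat Q$, including all the $\hat Q_\eta$, are therefore linear combinations of the damped $D$-brane and the thermal vacuum.* This proves without an ansatz that the two classes of [6] exhaust the Möbius invariant solutions for these charges.

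If $Q^+_\eta$ and $\tilde Q_\eta^-$ are preserved separately, the same argument leaves only $g=1$. Read in terms of $O(\beta)$, this says that the thermal boundary state of [3] is unique up to its momentum wave function, even when its linear gluing conditions are replaced by Möbius invariance.

For $r=6$ the stabilizer is a circle. With $j=e_2e_3e_4e_5e_6$, which satisfies $j^T=-j$ and $j^2=-1$, it consists of

$$g(t)=\frac{1+\sigma}2+e^{tj}\,\frac{1-\sigma}2,\qquad g(0)=1,\quad g(\pi)=\sigma .\tag{24}$$

At zero momentum, the $D$-brane is thus joined to the thermal vacuum by elementary states preserving the eight $\hat Q_\eta$ and six $\hat Q_\epsilon$. No such path preserves a seventh $\hat Q_\epsilon$.

**Other combinations of supercharges.** The choice of charges in (9) is less special than it looks. Let a nonzero state obey the Möbius conditions in (9) and be annihilated by

$$\sum_{A=1}^2\Big(\epsilon_A\cdot Q_0^{(A)}+i\,\epsilon'_A\cdot Q_0'^{(A)}\Big),\qquad \epsilon_A,\epsilon_A'\in\mathbb R^8 .\tag{25}$$

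Put $a_A=|\epsilon_A|^2$ and $b_A=|\epsilon'_A|^2$. As before, $L_{\pm1}$ generate all modes of (25). In a single sector,

$$\{\epsilon\cdot Q_n,\epsilon\cdot Q_l\}=|\epsilon|^2\big(2L_{n+l}+4n^2\delta_{n+l,0}\big),\qquad [L_n,L_{-n}]=2nL_0+n^3 .$$

The first relation gives $\sum_A a_AL_n^{(A)}\Psi=\Psi\sum_A b_AL_n^{(A)}$ and $\sum a_A=\sum b_A$. The second then gives $\sum a_A^2=\sum b_A^2$. Hence the unordered pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$ coincide, and there are two cases.

If $a_1\neq a_2$ for some preserved charge, subtracting $a_2L_{\pm1}$ gives $L^{(1)}_{\pm1}\Psi=\Psi L^{(A)}_{\pm1}$ for $A=1$ or $A=2$. We call the state totally reflecting or totally transmitting, respectively.

Otherwise the four norms agree on every preserved charge. The preserved charges then embed isometrically in each $\mathbb R^8$, so there are at most eight of them. Independent $Spin(8)$ rotations of the four sectors bring any seven or fewer orthonormal ones to the form (9), and seven imply the eighth.

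Therefore *a state that is neither totally reflecting nor totally transmitting preserves at most eight independent charges (25). If it preserves more than four, it is one of the states (23) up to these rotations.* The first case also shows that an elementary state can preserve a charge $Q_\epsilon^+$ of the string alone only if $g$ is block diagonal.

### 4.2 Failure of Linearity for Four Supercharges

We now show that the bound $r\geq5$ cannot be lowered for any $N\geq2$. For $r=4$ one has $C_4=\mathbb H\oplus\mathbb H$. Its symmetric elements are spanned by $1$ and the central element $z=e_2e_3e_4$, and $(xy^T)_s=(y^Tx)_s$ for all $x,y\in C_4$.

By (13), the operators $Q_n[x]$, $J_n[E]$ and $B_n[h]+F_n[h]$ with $x,E,h\in C_4$ close together with the identity. They form two commuting small $\mathcal N=4$ superconformal algebras, with eight even and eight odd generators for each $n$ in total.

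Take $k'=k$ with nonzero components in both eigenspaces of $z$, so that the space $C_4k$ has dimension eight. Let $W$ be the subspace generated by this algebra from all the ground states, and let $\Pi$ be the orthogonal projector onto $W$. The algebra is closed under adjoints, so $\Pi$ solves (11) with $r=4$.

Let $W_\parallel$ be the space generated from the ground states by the bosonic and fermionic creators polarized along $C_4k$. By the Poincaré-Birkhoff-Witt theorem, at each level

$$\dim W\leq\dim W_\parallel .\tag{26}$$

Suppose that $\Pi$ were a superposition of linear gluings $\alpha_n\Psi=\Psi g\alpha_n$ with arbitrary orthogonal matrices $g$. It would then commute with $B_0[1]$. The argument following (15), with $h=1$, would make $W$ stable under all $\alpha_m^TxS_l$ with $x\in C_4$. In particular $W$ would be stable under

$$\alpha_0^TxS_{-n}=(x^Tk)\cdot S_{-n},\qquad \{\alpha_{-n}^TS_0,\alpha_0^TxS_0\}=(x^Tk)\cdot\alpha_{-n},$$

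so it would contain $W_\parallel$. It would also contain $\alpha_{-1}^TS_{-1}|\Omega\rangle$, which is not in $W_\parallel$ because $8N>8$. This contradicts (26) at level two.

For the string and its reservoir, take equal generic momenta $p$. Then $k=(p,Mp)$ and $k'=\sigma k$, and the required solution is $\Pi\,\Gamma(\sigma)$. It gives a thermal boundary state with four $\epsilon$-supercharges that is not a superposition of linear ones. It is normalizable for $\beta>0$ because $\Pi$ is bounded.

### 4.3 Partition Function and Entropy

Let $\beta>0$ and $r\geq5$. Since $\Lambda'|1\rangle=\Lambda|1\rangle$, we have $|g;\beta\rangle=e^{-\beta\Lambda/2}\Gamma(g)|1\rangle$. With $|1\rangle$ normalized as a sum over pairs of orthonormal basis vectors, it follows that

$$\langle g;\beta|g;\beta\rangle=\mathrm{Tr}\,e^{-\beta\Lambda}=2^8\prod_{n\geq1}\left(\frac{1+e^{-\beta n}}{1-e^{-\beta n}}\right)^{16}.\tag{27}$$

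The reduced density matrix of the unprimed modes is proportional to $e^{-\beta\Lambda}$, and likewise for the primed modes. Thus the left-movers and the right-movers of the string are each in the exact Gibbs state, for every $g$. The matrix $g$ controls how far they are correlated with each other rather than with the reservoir.

The block $g_{11}$ lies in $\mathbb R$, $\mathbb C$ or $\mathbb H$. It is therefore $\sqrt{1-s^2}$ times an orthogonal matrix, with $0\leq s\leq1$. On the path (24), for instance, $s=|\sin(t/2)|$.

After rotating the right-movers by this orthogonal matrix, the string oscillators split into independent left-right pairs in a Gaussian state. Let $n_\pm=(e^{\beta n}\mp1)^{-1}$, with the upper sign for bosons. By (22), the nonzero correlators of a pair of normalized oscillators $b,\bar b$ are

$$\langle b^\dagger b\rangle=\langle\bar b^\dagger\bar b\rangle=n_\pm,\qquad |\langle b\,\bar b\rangle|^2=(1-s^2)\,n_\pm(1\pm n_\pm).$$

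A two-mode Bogoliubov transformation removes the last correlator and preserves $(\frac12\pm\langle b^\dagger b\rangle)^2\mp|\langle b\bar b\rangle|^2$. It leaves two thermal oscillators with occupation $\nu_\pm$, where

$$\nu_+(1+\nu_+)=\frac{s^2}{4\sinh^2(x/2)},\qquad \nu_-(1-\nu_-)=\frac{s^2}{4\cosh^2(x/2)},\qquad x=\beta n,\tag{28}$$

with $\nu_+\geq0$ and $0\leq\nu_-\leq\frac12$. The zero modes of the string form eight fermionic oscillators with $1-2\nu_-=\sqrt{1-s^2}$, which is (28) at $x=0$.

Define $f_\pm(x)=\pm(1\pm\nu_\pm)\log(1\pm\nu_\pm)-\nu_\pm\log\nu_\pm$. The von Neumann entropy of the string, with the reservoir traced out, is

$$\mathcal S=8f_-(0)+16\sum_{n\geq1}\big[f_+(\beta n)+f_-(\beta n)\big].\tag{29}$$

The series converges for every $\beta>0$. It vanishes at $s=0$ and equals the Gibbs entropy of the oscillators at $s=1$. This contrasts with the expectation value of the entropy operator in the thermal $D$-brane of [3], which is reported there to diverge.

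For $s>0$ the functions $f_\pm$ are decreasing, $f_-$ is bounded, and $f_+(x)=O(\log(1/x))$ as $x\to0$. Comparing the sum with the integral of Appendix B, we obtain

$$\mathcal S=\frac{8\pi^2s}{\beta}+O\big(\log(1/\beta)\big),\qquad \beta\to0 .\tag{30}$$

To leading order the entropy is $s$ times the Gibbs entropy. Spectra of the form (28), and the linear dependence on $s$ of a boson plus a fermion, are known from the entanglement across conformal defects [15].

## 5 Conclusions and Discussions

We have determined all thermal boundary states of the GS superstring that satisfy (9) with more than four $\epsilon$-supercharges. They are superpositions of the coherent states (22) over $Sp(N)$, $U(N)$ or $O(N)$. The linear ansatz used in earlier work therefore loses no elementary building blocks above four supercharges, while it is incomplete at four. For the string and its reservoir, the $\epsilon$-supersymmetry of the total system can be kept at any temperature, in states with finite norm and finite entropy.

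The solutions obey the level matching condition of the total system, $L_0=L_0'$, as the thermal vacuum does. Level matching of the string alone can be imposed by a projector. This projector commutes with all global supercharges, so the projected states keep their supersymmetry. Equations (27)–(30) refer to the states before the projection.

We have not imposed Cardy's condition, which restricts the functionals $\omega$ that correspond to open string spectra. Nor have we classified the solutions with $r\leq4$. Section 4.2 shows that these include new, nonlinear states.

## Appendix A. Commutators of the Bilinears

From (1),

$$\{\alpha_m^\mu S_p^\nu,\alpha_{m'}^\rho S_{p'}^\lambda\}=\delta^{\nu\lambda}\delta_{p+p',0}\,\alpha_m^\mu\alpha_{m'}^\rho+m'\delta^{\mu\rho}\delta_{m+m',0}\,S_{p'}^\lambda S_p^\nu .$$

We contract with $x_{\mu\nu}y_{\rho\lambda}$, set $p=n-m$ and $p'=l-m'$, and sum. Up to the normal ordering constant, this gives

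$$\{Q_n[x],Q_l[y]\}=\sum_m:\!\alpha_m^Txy^T\alpha_{n+l-m}\!:+\sum_m(m-n):\!S^T_{n+l-m}\,y^Tx\,S_m\!: .$$

Only the symmetric part of $xy^T$ contributes to the first sum. In the second sum write $m-n=(m-\frac{n+l}2)+\frac{l-n}2$. Under $m\to n+l-m$ the first weight is odd and selects $(y^Tx)_s$, while the second is even and selects $(y^Tx)_a$. This proves (13).

The relations (14) follow from $[J_0[E],S_m]=-ES_m$ and $[B_0[h],\alpha_m]=-m\,h\alpha_m$.

## Appendix B. The High Temperature Integral

For completeness we derive the known identity [15]

$$I_++I_-=\frac{\pi^2s}2,\qquad I_\pm=\int_0^\infty f_\pm(x)\,dx .$$

Let $0<s<1$ and put $\nu_\pm=(e^{2u}\mp1)^{-1}$. Then (28) reads $\sinh(x/2)=s\sinh u$ for bosons and $\cosh(x/2)=s\cosh u$ for fermions. Integration by parts gives

$$I_+=2\int_0^\infty\frac{u\,\mathrm{arcsinh}(s\sinh u)}{\sinh^2u}\,du,\qquad I_-=2\int_{u_0}^\infty\frac{u\,\mathrm{arccosh}(s\cosh u)}{\cosh^2u}\,du,$$

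where $s\cosh u_0=1$. Differentiating in $s$,

$$I_+'=\int_{-\infty}^\infty\frac{u\,du}{\sinh u\,\sqrt{1+s^2\sinh^2u}},\qquad I_-'=2\int_{u_0}^\infty\frac{u\,du}{\cosh u\,\sqrt{s^2\cosh^2u-1}} .$$

The first integrand is analytic for $|\mathrm{Im}\,u|<\pi/2$ and decays at both ends of this strip. We move its contour to $u=t+i\pi/2$ from below.

For $|t|>u_0$ the square root becomes $i\,\mathrm{sgn}(t)\sqrt{s^2\cosh^2t-1}$, and this part contributes $-I_-'$. The rest contributes

$$\frac\pi2\int_{-u_0}^{u_0}\frac{dt}{\cosh t\,\sqrt{1-s^2\cosh^2t}}=\frac{\pi^2}2,$$

as the substitution $\tau=\tanh t$ shows. Since $I_\pm\to0$ as $s\to0$, the identity follows. It extends to $s=1$ by continuity.
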